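# Non-autonomous evolutionary inclusions via the Picard–Lindelöf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trostorff and Wehowski proved that the inclusion $(M_0u)'+M_1u+Au\ni f$, with $A$ maximal monotone and $M_0(t)$ possibly degenerate, has a Lipschitz continuous, causal solution operator on exponentially weighted $L^2$-spaces, independent of the weight. We give a short elementary proof. The solution of an ordinary differential equation, corrected by one application of the resolvent of $A$, solves an auxiliary inclusion exactly, with a right-hand side within $O(\sqrt\varepsilon)$ of the prescribed one. No linear solution theory, regularity theorem or weak compactness is needed. A single inequality gives uniqueness, continuity, causality and independence of the weight.

## 1. The theorem

Let $H$ be a real or complex Hilbert space, not necessarily separable, and write $\xi\cdot\eta=\operatorname{Re}\langle\xi|\eta\rangle$. For a bounded operator $P$, selfadjoint or not, $P\ge c$ means $P\xi\cdot\xi\ge c|\xi|^2$ for all $\xi$. As in [TW], we assume the following throughout.

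- $A\subseteq H\times H$ is maximal monotone and $(0,0)\in A$.
- $M_0,M_1:\mathbb R\to L(H)$ are bounded and strongly measurable.
- $M_0$ is Lipschitz continuous, has selfadjoint values, and is strongly differentiable outside a null set.

Let $\ell$ be the Lipschitz constant of $M_0$, and let $m=\sup_t\|M_1(t)\|$. The strong derivative $M_0'$, set to zero on the exceptional set, is strongly measurable and satisfies $\|M_0'(t)\|\le\ell$. Operator functions act on $H$-valued functions by multiplication.

For $\rho>0$ put
$$
X_\rho=L^2(\mathbb R,e^{-2\rho t}dt;H),\qquad 
V_\rho=\{u\in X_\rho: u\text{ is locally absolutely continuous and }u'\in X_\rho\}.
$$
Thus $V_\rho$ is the domain of the time derivative $\partial$ in $X_\rho$. The relation $\partial M_0+M_1+A$ in $X_\rho$ is
$$
T_\rho=\big\{\big(u,\,(M_0u)'+M_1u+v\big):\ u,v\in X_\rho,\ M_0u\in V_\rho,\ (u(t),v(t))\in A\text{ a.e.}\big\}.
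$$
Let $\overline{T_\rho}$ be its closure in $X_\rho\times X_\rho$, and let $S_\rho=(\overline{T_\rho})^{-1}$.

**Theorem 1** ([TW, Theorems 3.4 and 3.11]). *Suppose that $N=\ker M_0(t)$ does not depend on $t$. Suppose also that, for some $c_0,c_1>0$ and all $t$,*
$$
M_0(t)p\cdot p\ge c_0|p|^2\quad(p\in N^\perp),\qquad M_1(t)q\cdot q\ge c_1|q|^2\quad(q\in N).
$$
*Then for each $c\in(0,c_1)$ there is $\rho_0>0$ such that the following hold for all $\rho,\nu\ge\rho_0$.*

1. *$S_\rho$ is a $1/c$-Lipschitz map defined on all of $X_\rho$, and $\overline{T_\rho}-c$ is maximal monotone.*
2. *$S_\rho$ is causal: if $f=g$ a.e. on $(-\infty,a]$, then $S_\rho f=S_\rho g$ a.e. on $(-\infty,a]$.*
3. *$S_\rho f=S_\nu f$ for all $f\in X_\rho\cap X_\nu$.*

We prove this under a weaker hypothesis, the positivity condition of the linear theory [PTWW].

**Theorem 2.** *Suppose that $M_0(t)\ge0$ for all $t$ and that, for some $\rho_0,c>0$,*
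$$
\rho_0M_0(t)+\tfrac12M_0'(t)+M_1(t)\ge c\qquad\text{for a.e. }t. \tag{P}
$$
*Then assertions 1–3 hold for all $\rho,\nu\ge\rho_0$.*

*Theorem 2 implies Theorem 1.* Write $\xi=p+q$ with $p\in N^\perp$ and $q\in N$. By selfadjointness, $M_0(t)\xi\cdot\xi=M_0(t)p\cdot p\ge c_0|p|^2$. Differentiating the equality gives $M_0'(t)\xi\cdot\xi\ge-\ell|p|^2$. So the quadratic form of the operator in (P) is at least
$$
(\rho_0c_0-\ell/2-m)|p|^2-2m|p||q|+c_1|q|^2 .
$$
Since $2m|p||q|\le\frac{m^2}{c_1-c}|p|^2+(c_1-c)|q|^2$, condition (P) holds with
$$
\rho_0=\frac1{c_0}\Big(c+\frac\ell2+m+\frac{m^2}{c_1-c}\Big).\qquad\square
$$

## 2. Previous proofs and what is new

Picard, Trostorff, Waurick and Wehowski [PTWW] treated skew-selfadjoint $A$ under (P). For maximal monotone $A$, I know of two proofs. The first is the original one [TW]. The second is Trostorff's [T], which removes the kernel condition and also allows coefficients that are nonlocal in time. The contribution here is the proof. I claim no new generality over [T], and I do not treat nonlocal coefficients.

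Both earlier proofs solve an auxiliary inclusion $M_0u'+\delta u+Au\ni f$ exactly for smooth $f$, using the Yosida approximation of $A$. The following parts of that approach are eliminated here. Statement numbers refer to the arXiv versions.

| Earlier ingredient | Replacement |
|---|---|
| Maximal monotonicity of $\partial M_0+M_1$, through its domain or a core and its adjoint ([TW, Lemmas 3.5, 3.6]; [T, Proposition 3.3]) | Only an energy inequality is needed. It is proved directly on the whole domain. |
| A regularity theorem for the approximate solutions, through a second monotone equation on $N$ ([TW, Lemma 3.8]) or a solution theory in $H^{-1}_\rho$ ([T, Theorem 3.6]) | With $M_0+\varepsilon$ in place of $M_0$, the approximate equation is an ODE and its solution is $C^1$. |
| Passage to the limit by the Brezis–Crandall–Pazy criterion ([BCP]; [TW, Proposition 2.10]) | The explicit identity (7). |
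| A separate argument for independence of the weight ([TW, 3.14–3.17]) | The uniqueness estimate (2), which allows two different weights. |

The main point is the third row. The theorem concerns a closure, so it suffices to solve the inclusion for right-hand sides *near* $f$. Testing the differentiated approximate equation with $u'$ produces the term $\varepsilon\|(A_\varepsilon u)'\|^2$, where $A_\varepsilon$ is the Yosida approximation. The earlier proofs use only the monotonicity of $A_\varepsilon$ and so lose this term. Keeping it shows that the resolvent $(1+\varepsilon A)^{-1}$ changes both $u$ and $u'$ by only $O(\sqrt\varepsilon)$. The resolvent of $u$ is therefore an exact solution for a nearby right-hand side.

Several ideas are borrowed. The auxiliary operator $M_0\partial+\delta$, the differentiation of the auxiliary equation, and the return to the original problem by a bounded perturbation come from [TW]. Truncated energy inequalities are used for causality in [PTWW, TW]. Our proof of that inequality is the familiar convexity argument for backward differences, as in [AL]. Approximating monotone evolutions by ODEs goes back to Kōmura [K], and adding $\varepsilon$ to a degenerate coefficient is a standard device.

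**Results used.** Besides Banach's fixed point theorem, we use only the following.

- *Minty's theorem* [M]. A monotone relation $A$ in a Hilbert space is maximal if and only if $1+\varepsilon A$ is onto for one, or equivalently every, $\varepsilon>0$.
- *The Picard–Lindelöf theorem.* Let $F:\mathbb R\times H\to H$ be continuous, and Lipschitz in the second variable uniformly in the first. Then $u'=F(t,u)$, $u(t_0)=0$ has a unique solution in $C^1(\mathbb R;H)$.
- *Basic calculus of $H$-valued functions.* The space $C_c^\infty(\mathbb R;H)$ is dense in $X_\rho$, and translations are strongly continuous on $X_\rho$. Locally absolutely continuous functions are differentiable a.e. and are primitives of their derivatives [B, Appendix].

## 3. Proof of Theorem 2

Fix $\rho\ge\rho_0$. For $a\in\mathbb R$ write
$$
\langle u,w\rangle_a=\int_{-\infty}^a u(t)\cdot w(t)\,e^{-2\rho t}\,dt,\qquad \|u\|_a^2=\langle u,u\rangle_a .
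$$
Without the subscript, the integral is over $\mathbb R$. Thus $\|\cdot\|$ is the norm of $X_\rho$.

### Step 1. The energy inequality

**Lemma.** *Let $\varepsilon\ge0$, $M=M_0+\varepsilon$ and $a\in\mathbb R$. Let $w$ be measurable, with $Mw$ locally absolutely continuous and with $\|w\|_a$ and $\|(Mw)'\|_a$ finite. Then*
$$
\langle (Mw)'+M_1w,\,w\rangle_a\ge c\|w\|_a^2. \tag{1}
$$

*Proof.* Put $E=Mw\cdot w\ge0$. For $h>0$ let $D_hz(t)=(z(t)-z(t-h))/h$. Then
$$
2D_h(Mw)\cdot w\ \ge\ D_hE+(D_hM_0)w\cdot w ,
$$
because at time $t$ the left side minus the right side equals $h\,M(t-h)D_hw(t)\cdot D_hw(t)\ge0$. Since $E\ge0$, we also have
$$
\int_{-\infty}^aE(t-h)e^{-2\rho t}\,dt\le e^{-2\rho h}\langle Mw,w\rangle_a .
$$
Integrating the first inequality therefore gives
$$
\langle D_h(Mw),w\rangle_a\ge\frac{1-e^{-2\rho h}}{2h}\langle Mw,w\rangle_a+\frac12\langle (D_hM_0)w,w\rangle_a .
$$
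Let $h\downarrow0$. By continuity of translations, $D_h(Mw)=\int_0^1(Mw)'(\cdot-\theta h)\,d\theta$ tends to $(Mw)'$ in $\|\cdot\|_a$. Dominated convergence applies to the last term, since $\|D_hM_0(t)\|\le\ell$. Hence
$$
\langle(Mw)',w\rangle_a\ge\langle(\rho M+\tfrac12M_0')w,w\rangle_a .
$$
Now use $\rho M\ge\rho_0M_0$ and (P). $\square$

### Step 2. Uniqueness, continuity, causality and independence of the weight

Let $\nu\ge\rho$ and $a\in\mathbb R$. The seminorm $\|\cdot\|_a$ is finite and continuous on both $X_\rho$ and $X_\nu$, because
$$
\|z\|_a\le e^{(\nu-\rho)a}\|z\|_{X_\nu}.
$$
So for $(u,f)\in T_\rho$ and $(y,g)\in T_\nu$ the lemma applies with $\varepsilon=0$ and $w=u-y$. Together with the monotonicity of $A$, it gives
$$
c\|u-y\|_a^2\le\langle f-g,u-y\rangle_a,\qquad\text{and hence}\qquad c\|u-y\|_a\le\|f-g\|_a. \tag{2}
$$
By continuity, (2) holds for all $(u,f)\in\overline{T_\rho}$ and $(y,g)\in\overline{T_\nu}$. It has three consequences.

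- Take $\nu=\rho$ and let $a\to\infty$. Then $\overline{T_\rho}-c$ is monotone, and $S_\rho$ is single-valued and $1/c$-Lipschitz on its domain.
- Take $\nu=\rho$ and $f=g$ on $(-\infty,a]$. This shows that $S_\rho$ is causal.
- Take $f=g$ and let $a$ be arbitrary. Then $S_\rho f=S_\nu f$ whenever both are defined.

It remains to show that $\overline{T_\rho}$ is onto. The maximality of $\overline{T_\rho}-c$ then follows from Minty's theorem.

### Step 3. A bounded perturbation of $T_\rho$ has dense range

Put $\delta=\ell+m$ and $B=\delta-M_0'-M_1$. Then $B$ is a bounded operator on $X_\rho$, and $B\ge0$. For $x\in V_\rho$, the product rule gives $M_0x\in V_\rho$ and
$$
(M_0x)'+M_1x+Bx=M_0x'+\delta x. \tag{3}
$$
We show that the range of $T_\rho+B$ is dense. Fix $f\in C_c^\infty(\mathbb R;H)$ and $\varepsilon>0$.

By Minty's theorem, each $z\in H$ has the form $z=\xi+\varepsilon\eta$ with $(\xi,\eta)\in A$. For two such decompositions $z_i=\xi_i+\varepsilon\eta_i$, monotonicity gives
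$$
(\eta_1-\eta_2)\cdot(z_1-z_2)\ge\varepsilon|\eta_1-\eta_2|^2. \tag{4}
$$
So the Yosida approximation $A_\varepsilon z:=\eta$ is well defined and $1/\varepsilon$-Lipschitz, and $A_\varepsilon0=0$.

**The ODE.** The operators $(M_0(t)+\varepsilon)^{-1}$ have norm at most $1/\varepsilon$ and are norm continuous in $t$. By Picard–Lindelöf, there is $u\in C^1(\mathbb R;H)$, vanishing to the left of the support of $f$, such that
$$
(M_0+\varepsilon)u'+\delta u+v=f,\qquad v:=A_\varepsilon u. \tag{5}
$$

**The estimate.** The functions $v$ and $(M_0+\varepsilon)u'=f-\delta u-v$ are locally Lipschitz and vanish near $-\infty$. Thus the lemma applies to $w=u'$, and almost everywhere
$$
\big((M_0+\varepsilon)u'\big)'+\delta u'+v'=f'.
$$
Apply (4) to $z_1=u(t+h)$ and $z_2=u(t)$, divide by $h^2$, and let $h\to0$. This gives $v'\cdot u'\ge\varepsilon|v'|^2$ a.e. Now test the differentiated equation with $u'$. By (1) and $\delta\ge m$,
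$$
c\|u'\|_a^2+\varepsilon\|v'\|_a^2\le\langle f',u'\rangle_a\le\|f'\|\,\|u'\|_a .
$$
All terms are finite and $a$ is arbitrary, so
$$
\|u'\|\le\frac{\|f'\|}{c},\qquad \|v'\|\le\frac{\|f'\|}{\sqrt{c\varepsilon}}. \tag{6}
$$
For $z\in\{u,v\}$, integration by parts gives $\langle z',z\rangle_a=\frac12|z(a)|^2e^{-2\rho a}+\rho\|z\|_a^2$. Hence $\|z\|\le\|z'\|/\rho$. In particular $u,v\in V_\rho$.

**The correction.** Put $x=u-\varepsilon v\in V_\rho$. By the definition of $A_\varepsilon$, we have $(x(t),v(t))\in A$ for every $t$. By (3), the function $M_0x'+\delta x+v$ therefore lies in the range of $T_\rho+B$. By (5),
$$
M_0x'+\delta x+v=f-\varepsilon\,(u'+M_0v'+\delta v). \tag{7}
$$
By (6), its distance from $f$ is at most
$$
\Big(\frac\varepsilon c+\Big(\sup_t\|M_0(t)\|+\frac\delta\rho\Big)\sqrt{\frac\varepsilon c}\,\Big)\|f'\| .
$$
Since $\varepsilon$ is arbitrary and $C_c^\infty(\mathbb R;H)$ is dense in $X_\rho$, the range of $T_\rho+B$ is dense.

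### Step 4. Removing the perturbation

For $s\in[0,1]$ let $R_s=\overline{T_\rho}+sB$. This relation is closed because $B$ is bounded. Since $\overline{T_\rho}-c$ is monotone and $B\ge0$,
$$
c\|u-y\|\le\|f-g\|\qquad\text{for all }(u,f),(y,g)\in R_s .
$$
Thus $R_s$ has closed range and a $1/c$-Lipschitz inverse. By Step 3, $R_1$ is onto.

Suppose that $R_s$ is onto and that $r\in[0,1]$ satisfies $|s-r|\,\|B\|<c$. For each $f\in X_\rho$, the map
$$
u\mapsto R_s^{-1}\big(f+(s-r)Bu\big)
$$
is a strict contraction of $X_\rho$. Its fixed point satisfies $(u,f)\in R_r$, so $R_r$ is onto. Finitely many such steps lead from $s=1$ to $s=0$. Hence $R_0=\overline{T_\rho}$ is onto, which completes the proof of Theorem 2. $\blacksquare$
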